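\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\rr}{\mathbb{R}}
\DeclareMathOperator{\tr}{Tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[A short proof of the quaternionic Grothendieck-Lidskii formula]
{A short proof of the Grothendieck-Lidskii formula for quaternionic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the quaternionic Grothendieck-Lidskii trace and determinant formulae of Cerejeiras, Colombo, Debernardi Pinos, K\"ahler, and Sabadini. One argument covers both $\frac23$-summable Fredholm kernels on locally convex spaces and trace-class operators in Hilbert spaces. The complex theorems of Grothendieck and Lidskii are not assumed. The essential point, that the trace vanishes in the quasinilpotent case, is deduced from Schur's triangular form of a finite matrix and Fatou's lemma.
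\end{abstract}

\maketitle

MSC2020 classification, primary: 47S05, 47B10. Secondary: 46S05.

\section{Introduction}

The purpose of this paper is to give an elementary proof of the quaternionic version of the identities
\begin{equation}\label{EQclassical}
\tr T=\sum_k\lambda_k(T),\qquad \det(I+zT)=\prod_k(1+\lambda_k(T)z).
\end{equation}
Over the complex numbers they are due to Grothendieck \cite{Gro} for $\frac23$-summable Fredholm kernels, and to Lidskii \cite{Lid} for trace-class operators. Over the quaternions, a right eigenvalue is determined only up to similarity, and only the real part of a diagonal sum is independent of the basis (see \cite{MO,Zhang}). The appropriate substitute for \eqref{EQclassical} was found by Cerejeiras, Colombo, Debernardi Pinos, K\"ahler, and Sabadini \cite[Theorems 4.8 and 6.10]{CCDKS}. For the same two classes of operators, it reads
\[
T_{\hh,1}(T)=2\Re\sum_k\lambda_k(T),\qquad
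\det{}_\hh(I+zT)=\prod_k\big(1+2\Re(\lambda_k(T))z+|\lambda_k(T)|^2z^2\big),
\]
where the $\lambda_k(T)$ are now the standard eigenvalues. Their proof goes through companion matrices, a quaternionic Weyl inequality, continuity and growth estimates for the determinant, H\"older's inequality for Schatten classes, and the theorems of Hurwitz and Hadamard.

One can shorten that proof by restricting the scalars to $\cc$ and quoting \eqref{EQclassical}, but this leaves the difficulty inside the quoted theorem. The difficulty is to show that a trace-class operator without nonzero eigenvalues has trace zero, and the proofs known to us do so in one of three ways. The first constructs the Fredholm determinant, locates its zeros, estimates its growth, and factors it as an entire function \cite{Nee,Simon}. The second uses a maximal chain of invariant subspaces, and so depends on the invariant subspace theorem for compact operators \cite{Erdos,Power}. The third shows that the sum of the eigenvalues is continuous or additive, by combining eigenvalue inequalities of Weyl type with perturbation theory or subharmonicity; see \cite{Konig,Pietsch,RL,White}, and compare \cite{LP}.

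The proof given here needs none of these tools. A $2\times2$ block matrix turns the problem into showing that $\tr M^2=0$ for a quasinilpotent Hilbert-Schmidt matrix $M$. Put the $n\times n$ corner $M_n$ of $M$ in triangular form, and let $N_n$ be its strictly triangular part. Then
\[
|\tr M_n^2|\leq\|M\|_2^2-\|N_n\|_2^2 .
\]
Since $N_n\to M$ entrywise, Fatou's lemma forces the right side to tend to zero. The determinant enters only at the very end, where its product formula is read off from Newton's identities.

Several ingredients are borrowed. Triangulating a finite-rank approximation and discarding its diagonal is the known way of showing that a compact quasinilpotent operator is an operator-norm limit of nilpotents. This argument is reproduced in \cite{MRZ}; as we recall, it goes back to R.~G.~Douglas (cf. \cite[Problem 7]{Halmos}). The splitting of the Hilbert-Schmidt norm is Schur's \cite{Schur}, and the statement $\tr M^2=0$ is classical \cite[\S XI.6]{DS}. The block matrix and the reduction to the quasinilpotent case are standard devices. The passage from a kernel to a matrix on $\ell^2$ comes from \cite{Gro} and is also used in \cite[Ch.~V]{GGK} and \cite{CCDKS}; we carry it out with Pietsch's principle of related operators \cite{Pietsch}. Our contribution is the observation that Fatou's lemma makes the approximation by nilpotents strong enough to control the trace. We have not found this argument in the literature.

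Section~\ref{SECprelim} fixes the definitions and states the textbook facts that we use. Section~\ref{SECcomplex} treats operators in complex Hilbert spaces, and Section~\ref{SECmain} proves the quaternionic formulae.

\section{Preliminaries}\label{SECprelim}

\subsection{Quaternionic vector spaces and standard eigenvalues}
For a linear map $S$ of a complex vector space and $\lambda\in\cc$, let
\[
R_\lambda(S)=\bigcup_{n\geq1}\ker(S-\lambda)^n
\]
be the root space. Its dimension is the algebraic multiplicity of $\lambda$.

A right $\hh$-vector space $E$ is a complex vector space under right multiplication by $\cc=\rr+i\rr$, and a right-linear map $T:E\to E$ is complex linear. Since $j\overline\lambda=\lambda j$ for $\lambda\in\cc$, the antilinear bijection $x\mapsto xj$ carries $R_\lambda(T)$ onto $R_{\overline\lambda}(T)$. In particular, $R_\lambda(T)$ is a quaternionic subspace when $\lambda$ is real.

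The \textit{standard eigenvalues} of $T$ are its complex eigenvalues with $\Im\lambda\geq0$. Each is counted $\dim_\cc R_\lambda(T)$ times if $\Im\lambda>0$, and $\dim_\hh R_\lambda(T)=\frac12\dim_\cc R_\lambda(T)$ times if $\lambda\in\rr$. We write $\{\lambda_k(T)\}$ for the list of the nonzero ones, which may be finite or empty. The nonzero eigenvalues of the complex linear map $T$, with algebraic multiplicity, are then
\begin{equation}\label{EQlist}
\lambda_1(T),\ \overline{\lambda_1(T)},\ \lambda_2(T),\ \overline{\lambda_2(T)},\ \ldots
\end{equation}
For matrices, this is the usual count by means of the companion matrix \cite{CCDKS,Zhang}.

\subsection{Fredholm kernels, traces, and determinants}
The definitions are those of \cite[\S6]{CCDKS}. Let $E$ be a Hausdorff locally convex right $\hh$-vector space with strong dual $E'$, and write $\langle x',x\rangle=x'(x)$. For $0<p\leq1$, a \textit{$p$-summable Fredholm kernel} $u$ and its operator $T=\Gamma(u)$ are given by
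\begin{equation}\label{EQkernel}
u=\sum_{k=1}^\infty\mu_kx_k\otimes x_k',\qquad Tx=\sum_{k=1}^\infty\mu_kx_k\langle x_k',x\rangle .
\end{equation}
Here $\{\mu_k\}\in\ell^p$ is real, and each of the sequences $\{x_k\}\subset E$, $\{x_k'\}\subset E'$ lies in a bounded absolutely convex set whose span is complete in the gauge norm. We need only the following two consequences.
\begin{enumerate}[(F1)]
\item $\sup_k|\langle x_k',x\rangle|<\infty$ for each $x\in E$, and $\sup_{k,l}|\langle x_k',x_l\rangle|<\infty$.
\item The series $\sum_kx_k\xi_k$ converges in $E$ for each $\xi\in\ell^1(\hh)$.
\end{enumerate}
The first holds because a strongly bounded set of functionals is uniformly bounded on bounded sets. The second follows from completeness, applied to the four real components of $\xi$.

The \textit{first-order trace} is $T_{\hh,1}(u)=2\Re\sum_k\mu_k\langle x_k',x_k\rangle$. The composition powers of $u$ are $u^m=\sum_k\mu_k(T^{m-1}x_k)\otimes x_k'$, so their traces are
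\begin{equation}\label{EQpowers}
t_m:=T_{\hh,1}(u^m)=2\Re\sum_{k=1}^\infty\mu_k\langle x_k',T^{m-1}x_k\rangle,\qquad m\geq1 .
\end{equation}
The \textit{higher-order traces} and the \textit{Fredholm determinant} are defined by $T_{\hh,0}(u)=1$ and
\[
T_{\hh,k}(u)=\frac1{k!}\begin{vmatrix}
t_1&k-1&0&\cdots&0\\
t_2&t_1&k-2&\cdots&0\\
\vdots&\vdots&\ddots&\ddots&\vdots\\
t_{k-1}&t_{k-2}&\cdots&t_1&1\\
t_k&t_{k-1}&\cdots&t_2&t_1
\end{vmatrix},\qquad
\det{}_\hh(I+zu)=\sum_{k=0}^\infty T_{\hh,k}(u)z^k .
\]
Convergence of this series will be part of the theorem. Expanding along the first column gives Newton's recursion
\begin{equation}\label{EQnewton}
k\,T_{\hh,k}(u)=\sum_{m=1}^k(-1)^{m-1}t_m\,T_{\hh,k-m}(u),\qquad k\geq1 .
\end{equation}

\subsection{Trace-class operators}\label{SUBSECtraceclass}
Inner products are linear in the second variable. An operator $T$ in a quaternionic Hilbert space is of \textit{trace class} when it has a singular value decomposition with summable singular values. That is, $T$ has the form \eqref{EQkernel}, where $\mu_k\geq0$, $\sum_k\mu_k=\|T\|_1<\infty$, and $\{x_k\}$, $\{x_k'\}$ are orthonormal systems (padded with zeros if finite). Clearly (F2) holds.

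In this setting one defines $T_{\hh,1}(T^m)=2\Re\sum_f\langle f,T^mf\rangle$, where $f$ runs over any orthonormal basis. By $\Re(qq')=\Re(q'q)$ and Parseval's identity,
\[
T_{\hh,1}(T^m)=2\Re\sum_k\mu_k\sum_f\langle x_k',f\rangle\langle f,T^{m-1}x_k\rangle=t_m ,
\]
the double series being absolutely convergent by the Cauchy-Schwarz inequality. Thus the traces and the determinant of $T$ are those of the kernel $u$ in \eqref{EQkernel}.

\subsection{Operators in complex Hilbert spaces}
Let $H$ be a separable complex Hilbert space. An operator $A$ with matrix $(a_{kl})$ in an orthonormal basis is \textit{Hilbert-Schmidt} if $\|A\|_2^2=\sum_{k,l}|a_{kl}|^2$ is finite. This norm does not depend on the basis and dominates the operator norm. The Hilbert-Schmidt operators form a two-sided ideal of compact operators. If $A$ and $B$ are two of them, then for every orthonormal system $\{\varphi_k\}$,
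\begin{equation}\label{EQcs}
\sum_k|\langle\varphi_k,AB\varphi_k\rangle|\leq\sum_k\|A^*\varphi_k\|\,\|B\varphi_k\|\leq\|A\|_2\|B\|_2 .
\end{equation}
The diagonal sum $\tr AB=\sum_{k,l}a_{kl}b_{lk}=\tr BA$ is the Hilbert-Schmidt inner product of $A^*$ and $B$, so it is also independent of the basis.

We shall use three classical results (see \cite{Schur} for the first and \cite[Ch.~VII]{DS} for the others).
\begin{itemize}
\item \textit{Schur's triangular form.} An operator in a finite-dimensional complex Hilbert space is upper triangular in some orthonormal basis.
\item \textit{The spectral radius formula.} The spectral radius of a bounded operator $S$ is $r(S)=\lim_s\|S^s\|^{1/s}=\inf_s\|S^s\|^{1/s}$. We call $S$ quasinilpotent if $r(S)=0$.
\item \textit{The Riesz decomposition.} If $K$ is compact and $\varepsilon>0$, then $F_\varepsilon=\bigoplus_{|\lambda|>\varepsilon}R_\lambda(K)$ is finite-dimensional and has a closed $K$-invariant complement $G_\varepsilon$ with $r(K|_{G_\varepsilon})\leq\varepsilon$.
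\end{itemize}

\section{Products of Hilbert-Schmidt operators}\label{SECcomplex}

In this section $A$ and $B$ are Hilbert-Schmidt operators in a separable, infinite-dimensional, complex Hilbert space $H$. The following lemma is the heart of the proof.

\begin{lemma}\label{LEMkey}
If $AB$ is quasinilpotent, then $\tr AB=0$.
\end{lemma}
\begin{proof}
On $H\oplus H$, consider the Hilbert-Schmidt operator
\[
M=\begin{pmatrix}0&A\\B&0\end{pmatrix},\qquad\text{for which}\qquad M^2=\begin{pmatrix}AB&0\\0&BA\end{pmatrix}.
\]
Then $\tr M^2=2\tr AB$, and $r(M)=0$ because $(BA)^{s+1}=B(AB)^sA$.

Fix an orthonormal basis $\{e_k\}$ of $H\oplus H$. Let $M_n$ be the upper left $n\times n$ corner of the matrix of $M$, extended by zeros. Then $\|M_n-M\|_2\to0$, and so $\tr M_n^2\to\tr M^2$. For every $s\geq1$ we also have
\[
\limsup_nr(M_n)\leq\lim_n\|M_n^s\|^{1/s}=\|M^s\|^{1/s},
\]
whence $r(M_n)\to0$.

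Choose an orthonormal basis of $\operatorname{span}\{e_1,\ldots,e_n\}$ in which $M_n$ is upper triangular. Write $M_n=D_n+N_n$, where $D_n$ is diagonal and $N_n$ is strictly upper triangular in that basis, and both vanish on $e_k$ for $k>n$. Then
\begin{equation}\label{EQkey}
|\tr M_n^2|=|\tr D_n^2|\leq\|D_n\|_2^2=\|M_n\|_2^2-\|N_n\|_2^2\leq\|M\|_2^2-\|N_n\|_2^2 .
\end{equation}
Since $\|D_n\|=r(M_n)\to0$, we have $N_n\to M$ in the operator norm, and hence entrywise in the fixed basis $\{e_k\}$. By Fatou's lemma,
\[
\|M\|_2^2=\sum_{k,l}\lim_n|\langle e_k,N_ne_l\rangle|^2\leq\liminf_n\|N_n\|_2^2 .
\]
Letting $n\to\infty$ in \eqref{EQkey}, we get $\tr M^2=0$.
\end{proof}

Splitting off the root vectors gives Lidskii's theorem, for all powers at once.

\begin{proposition}\label{PROPlidskii}
Let $\{\nu_k\}$ be the nonzero eigenvalues of $K=AB$, repeated according to algebraic multiplicity. Then $\sum_k|\nu_k|\leq\|A\|_2\|B\|_2$, and $\tr K^m=\sum_k\nu_k^m$ for every $m\geq1$.
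\end{proposition}
\begin{proof}
Let $F$ be the closed span of the spaces $R_\lambda(K)$ with $\lambda\neq0$. List Jordan bases of these spaces one after another and apply the Gram-Schmidt process. This produces an orthonormal basis $\{\varphi_k\}$ of $F$ in which $K|_F$ is upper triangular with diagonal $\{\nu_k\}$. Hence $\langle\varphi_k,K^m\varphi_k\rangle=\nu_k^m$, and the inequality follows from \eqref{EQcs}. Completing $\{\varphi_k\}$ to an orthonormal basis of $H$, we obtain
\[
\tr K^m=\sum_k\nu_k^m+\tr(PK^m),
\]
where $P$ is the orthogonal projection onto $F^\perp$.

Since $PK^m=(PA)(BK^{m-1})$, by Lemma~\ref{LEMkey} it suffices to show that $r(PK^m)=0$. Given $\varepsilon>0$, let $Q$ be the bounded projection onto $G_\varepsilon$ along $F_\varepsilon$. Both $F$ and $F_\varepsilon$ are $K$-invariant, and $F_\varepsilon\subset F=\ker P$. Therefore
\[
(PK^m)^s=PK^{ms}=P(K|_{G_\varepsilon})^{ms}Q,\qquad s\geq1 .
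\]
The spectral radius formula gives $r(PK^m)\leq\varepsilon^m$, and $\varepsilon$ is arbitrary.
\end{proof}

\section{The Grothendieck-Lidskii formula over the quaternions}\label{SECmain}

\begin{theorem}\label{THMmain}
Assume one of the following.
\begin{enumerate}[\upshape(a)]
\item $E$ is a quaternionic locally convex space, $u$ is a $p$-summable Fredholm kernel on $E$ with $0<p\leq\frac23$, and $T=\Gamma(u)$.
\item $E$ is a quaternionic Hilbert space, $T$ is a trace-class operator in $E$, and $u$ is its kernel from Subsection~\ref{SUBSECtraceclass}.
\end{enumerate}
Then the nonzero standard eigenvalues $\lambda_k=\lambda_k(T)$ form an absolutely summable sequence, and
\begin{align}
T_{\hh,1}(u^m)&=2\Re\sum_k\lambda_k^m,\qquad m\geq1,\label{EQtrace}\\
T_{\hh,2}(u)&=\sum_k|\lambda_k|^2+4\sum_{k<l}\Re(\lambda_k)\Re(\lambda_l).\label{EQsecond}
\end{align}
The series defining the Fredholm determinant converges for every $z\in\cc$, and
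\begin{equation}\label{EQdet}
\det{}_\hh(I+zu)=\prod_k\big(1+2\Re(\lambda_k)z+|\lambda_k|^2z^2\big).
\end{equation}
This entire function has genus $0$ and order at most $1$.
\end{theorem}

\begin{proof}
\textit{Step 1: passing to a matrix.} Write $\mu_k=a_kb_k$ with real factors, as follows:
\[
a_k=\sqrt[3]{\mu_k},\quad b_k=a_k^2\quad\text{in case (a)},\qquad\quad a_k=1,\quad b_k=\mu_k\quad\text{in case (b)}.
\]
In both cases $\{b_k\}\in\ell^1$. Define right-linear maps $U:E\to\ell^2(\hh)$ and $V:\ell^2(\hh)\to E$ by
\[
Ux=\{a_k\langle x_k',x\rangle\}_{k\geq1},\qquad V\xi=\sum_kb_kx_k\xi_k .
\]
The series converges by (F2). The map $U$ does take values in $\ell^2(\hh)$, and $C=\sup_l\|Ux_l\|$ is finite. In case (a) this follows from (F1) and $\{a_k\}\in\ell^2$. In case (b) it follows from Bessel's inequality, which gives $C\leq1$.

We have $T=VU$; put $K=UV$. Since each $x_k'$ is continuous, $K$ acts by the matrix $(a_k\langle x_k',x_l\rangle b_l)_{k,l}$. If $\{\delta_l\}$ is the standard basis of $\ell^2(\hh)$, its columns $K\delta_l=b_lUx_l$ satisfy
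\[
\sum_l\|K\delta_l\|\leq C\sum_l|b_l|<\infty .
\]
In particular, $K$ is bounded.

Writing quaternions as $\alpha+j\beta$ with $\alpha,\beta\in\cc$, we regard $\ell^2(\hh)$ as a complex Hilbert space with orthonormal basis $\{\delta_l,\delta_lj\}_{l\geq1}$. For $e$ in this basis, set
\[
Ae=\|Ke\|^{-1/2}Ke,\qquad Be=\|Ke\|^{1/2}e,
\]
with $Ae=0$ if $Ke=0$. This defines complex linear operators with $K=AB$ and
\begin{equation}\label{EQnorms}
\|A\|_2^2=\|B\|_2^2=2\sum_l\|K\delta_l\|<\infty .
\end{equation}
Thus Proposition~\ref{PROPlidskii} applies to $K$.

\smallskip
\textit{Step 2: the eigenvalues.} Let $\lambda\in\cc\setminus\{0\}$. Since $UT=KU$, the map $U$ sends $R_\lambda(T)$ into $R_\lambda(K)$. It is injective there: if $Ux=0$, then $Tx=0$, and so $(T-\lambda)^nx=x(-\lambda)^n$ vanishes only for $x=0$. In the same way, $V$ sends $R_\lambda(K)$ injectively into $R_\lambda(T)$. These spaces therefore have the same dimension. Hence the list $\{\nu_k\}$ of nonzero eigenvalues of $K$ is the list \eqref{EQlist}, which is consequently absolutely summable.

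\smallskip
\textit{Step 3: the traces.} Since $K^m=UT^{m-1}V$, the $k$-th coordinate of $K^m\delta_k$ is
\[
q=\mu_k\langle x_k',T^{m-1}x_k\rangle .
\]
If $q=\alpha+j\beta$, then the $k$-th coordinate of $K^m(\delta_kj)$ is $qj=-\overline\beta+j\overline\alpha$. The complex diagonal entries of $K^m$ at $\delta_k$ and $\delta_kj$ are thus $\alpha$ and $\overline\alpha$, and their sum is $2\Re q$. Summing over $k$ and using \eqref{EQpowers}, Proposition~\ref{PROPlidskii}, and Step 2, we get
\[
t_m=\tr K^m=\sum_k\nu_k^m=2\Re\sum_k\lambda_k^m .
\]
This proves \eqref{EQtrace}.

\smallskip
\textit{Step 4: the determinant.} As $\{\nu_k\}\in\ell^1$, the product $h(z)=\prod_k(1+\nu_kz)$ converges locally uniformly in $\cc$. It is a canonical product of genus $0$, and its order is at most $1$ because $|h(z)|\leq\exp(|z|\sum_k|\nu_k|)$. For small $|z|$,
\[
h'(z)=h(z)\sum_k\frac{\nu_k}{1+\nu_kz}=h(z)\sum_{m=1}^\infty(-1)^{m-1}t_mz^{m-1}.
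\]
So the Taylor coefficients of $h$ satisfy the recursion \eqref{EQnewton}. Since $h(0)=1$, they are the numbers $T_{\hh,k}(u)$, and $\det{}_\hh(I+zu)=h(z)$ for every $z\in\cc$. Pairing the factors of $h$ as in \eqref{EQlist} gives \eqref{EQdet}, and the coefficient of $z^2$ in \eqref{EQdet} gives \eqref{EQsecond}.
\end{proof}

Cases (a) and (b) are Theorems 6.10 and 4.8 of \cite{CCDKS}, respectively. The uniqueness statement and the Banach space formula of that paper (Corollary 6.11 and Theorem 5.3) follow at once.

\begin{corollary}
The traces $T_{\hh,k}$ and the Fredholm determinant of a $\frac23$-summable Fredholm operator $T$ do not depend on the $\frac23$-summable kernel representing it. Formulae \eqref{EQtrace}--\eqref{EQdet} hold, in particular, for every $\frac23$-nuclear operator in a quaternionic Banach space, with or without the approximation property.
\end{corollary}
\begin{proof}
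The right side of \eqref{EQdet} depends only on $T$. A representation $T=\sum_ky_k\langle y_k',\cdot\rangle$ with $\sum_k(\|y_k\|\|y_k'\|)^{2/3}<\infty$ falls under case (a) once the vectors are normalized and $\mu_k=\|y_k\|\|y_k'\|$.
\end{proof}

\begin{remark}
In case (b), the determinant is also the limit of the determinants of finite-rank operators converging to $T$ in the trace norm, as in \cite[Appendix]{CCDKS}. Indeed, \eqref{EQnorms} and Proposition~\ref{PROPlidskii} give $\sum_k|\nu_k|\leq2\|T\|_1$, and so $|T_{\hh,k}(T)|\leq(2\|T\|_1)^k/k!$ by Step 4. Each $T_{\hh,k}(T)$ is a polynomial in the traces of powers of $T$, and is therefore continuous in the trace norm. By dominated convergence, so is $\det{}_\hh(I+zT)$.
\end{remark}

\begin{remark}
Two points in the wording of \cite[Theorem 4.8]{CCDKS} need care. First, ``order $1$'' means order at most $1$, since the determinant of a finite-rank operator is a polynomial. Second, the formula for $T_{\hh,2}(T)$ is printed there with the intermediate expression $2\Re\sum_f\langle f,T^2f\rangle$. That expression equals $t_2$, whereas by definition $T_{\hh,2}(T)=\frac12(t_1^2-t_2)$; for the identity of $\hh$ the two values are $2$ and $1$. The formula in terms of eigenvalues, which is \eqref{EQsecond}, is not affected.
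\end{remark}

\end{document}
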